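\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\HH}{{\bf H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\p}{\mathfrak p}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\As}{\mathop{\rm As}\nolimits}
\newcommand{\old}{{\rm old}}
\newcommand{\nw}{{\rm new}}

\title[The theta covers of a Shimura surface]{The theta covers of the moduli surface of abelian fourfolds with an automorphism of order five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Geemen and Sch\"utt computed the L-series of a sextic surface which parametrises abelian fourfolds with an automorphism of order five. The thetanulls define a tower of covers of this surface, of total degree $64$. We determine the zeta function over $\QQ$ of every surface in the tower. On the way we show that the sextic is the Atkin--Lehner quotient of the Hilbert modular surface of level $\Gamma(2)\cap\Gamma_0(\sqrt5)$, and we find the group of the companion Shimura curve.
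\end{abstract}

\maketitle

In \cite{GS}, van Geemen and Sch\"utt studied a Shimura curve and a Shimura surface $S$ whose points are principally polarised abelian fourfolds with an automorphism of order five. Their theorem \cite[6.8]{GS} expresses the transcendental cohomology of $S$, which has rank $15$, as five copies of $\Sym^2H^1(E)$ for an elliptic curve $E$ of conductor $20$. Both Shimura varieties carry a tower of modular covers, obtained by adjoining thetanulls. Only the tower over the curve was examined there, and $E$ was found in it. The arithmetic groups of the two varieties were left undetermined \cite[8.1, 8.2]{GS}.

We extend their theorem from $S$ to the whole tower over $S$. Theorem \ref{main} gives the Galois representations of all $63$ double covers in the tower, algebraic classes included, and hence the zeta function of every intermediate surface. The top surface has geometric genus $191$, transcendental rank $635$ and Picard number $371$. Besides symmetric squares one meets forms with complex multiplication, and Asai representations of Hilbert modular forms which are not twists of base changes.

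The first step is to find the two groups (Theorem \ref{groups}). They are locally the same at all finite places except $\sqrt5$. The Jacquet--Langlands correspondence therefore links the two towers, which explains the double appearance of $E$ in \cite{GS}. This link describes the representations over some finite extension of $\QQ$. We then descend to $\QQ$ by counting points, of which $S$ has very few over small fields.

We take from \cite{GS} the equation of $S$, the position of the theta quadrics and the zeta function of $S$ itself. Our orders refine the quaternion algebras of \cite[8.2]{GS}, and combining Livn\'e's theorem with point counts is an idea from \cite[6.5]{GS}. We also use Hirzebruch's surface of level two \cite{Hi} and Klein's icosahedral quadric \cite{Kl}. The passage from $GL_2$ to $SL_2$ is an easy case of \cite{LL}. For other explicit Hilbert modular surfaces see Elkies and Kumar \cite{EK}, and Logan \cite{Lo}, who relates several surfaces of geometric genus one to Kummer surfaces.

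\section{The Shimura varieties and their theta covers}

\subsection{Notation}
Let $F=\QQ(\sqrt5)$, with conjugation $x\mapsto x'$. Put $\varepsilon=(1+\sqrt5)/2$, $O=\ZZ[\varepsilon]$ and $\p=(\sqrt5)$. Let $\zeta$ be a primitive fifth root of unity and $\delta=\zeta-\zeta^{-1}$. The groups $\Gamma(\mathfrak n)$ and $\Gamma_0(\mathfrak n)$ are taken in $SL_2(O)$, and $\chi_D$ is the quadratic character of discriminant $D$.

Let $B_0$ be the Jacobian of $y^2=x^5+1$ and $\phi$ its automorphism of order five. The deformations of $(B_0^2,\phi\times\phi^k)$ form a copy of the upper half plane $\HH$ for $k=2$, and of $\HH^2$ for $k=4$. The second order thetanulls define a map $\Theta$ on these domains. The closure of its image is a smooth conic for $k=2$ and a sextic $S\subset\PP^3$ for $k=4$. The squares of the even thetanulls are quadrics in $\Theta$, and the \emph{theta covers} are the covers obtained from their square roots \cite[1.7]{GS}.

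\subsection{The surface}
We write points of $\PP^3$ as quintuples $(x_1,\dots,x_5)$ modulo scaling and simultaneous translation. With $s_j$ the elementary symmetric functions, $S$ is defined by the translation invariant polynomial
\[
\Phi=s_2^3+10s_3^2-20s_2s_4-4s_1s_2s_3+8s_1^2s_4 .
\]
For $s_1=0$ this is the equation in \cite[5.1]{GS}. The singular points are five cusps, the $S_5$-orbit of $(0,0,0,0,1)$, and $24$ nodes, the orbit of $(1,\zeta,\dots,\zeta^4)$. Let $S^\circ$ be the complement of the cusps and $\tilde S$ the minimal resolution of $S$.

\subsection{Six quadrics}\label{quadrics}
Number the pentagons
\[
12345,\quad 21435,\quad 13425,\quad 31245,\quad 14235,\quad 23145
\]
from $1$ to $6$, and attach to the $i$-th one the quadric
\[
Q_i=\tfrac12\Big(\sum_{\text{edges }ab}x_ax_b-\sum_{\text{diagonals }ab}x_ax_b\Big).
\]
It is the only quadric through the cusps which is invariant under the corresponding $5$-cycle. So the $Q_i$ define the theta quadrics of type $10$ of \cite[5.2, 5.3]{GS}. Each contains four nodes, and each node lies on exactly one of them.

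The group $A_5$ permutes the $Q_i$. An odd permutation permutes them and changes all signs. On the subsets of $\{1,\dots,6\}$ of given size $\neq3$ the group $A_5$ is transitive. On triples it has two orbits: the ten \emph{edge triples} $I(ab)$ of pentagons with the edge $ab$, and their complements. Odd permutations interchange these orbits.

For a nonempty subset $I$ put $Q_I=\prod_{i\in I}Q_i$. Let $S_I$ be the normalisation of $S^\circ$ in the double cover $y^2=Q_I$. The subsets form a group $(\ZZ/2\ZZ)^6$ under symmetric difference. For a subgroup $\Sigma$, let $S_\Sigma$ be the normalisation of $S^\circ$ in the compositum of the $S_I$ with $I\in\Sigma$. These surfaces are defined over $\QQ$. Since $Q_i$ has order one along the exceptional curves of its own nodes and order zero along those of the other nodes, $S_\Sigma$ is geometrically irreducible.

\subsection{Good reduction}\label{good}
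Work in characteristic $p\neq2,5$. On $s_1=0$ the derivative of $s_2^3+10s_3^2-20s_2s_4$ with respect to $x_j$ is
\[
20s_2x_j^3+20s_3x_j^2+(17s_2^2+20s_4)x_j .
\]
At a singular point this is independent of $j$. If $s_2=0$ we get $s_3=s_4=0$, so the point is one of the $24$ nodes. There $s_2,s_3,s_4$ are local coordinates, and the singularity is an ordinary double point. If $s_2\neq0$, the $x_j$ take at most three values. The formulas
\[
\Phi(0,0,0,b,c)=b^3c^3,\qquad \Phi(a,a,-a,-a,c)=32a^4(a^2+c^2)
\]
then show that the point is a cusp.

Near the fifth cusp put
\[
x=(y_1+y_2+y_3,\ -y_1+y_2-y_3,\ -y_1-y_2+y_3,\ y_1-y_2-y_3,\ 1).
\]
Up to terms of higher order,
\begin{gather}
\Phi=64y_1y_2y_3+32\Big(\sum y_j^4+\sum_{j<k}y_j^2y_k^2\Big),\notag\\
(Q_1,\dots,Q_6)=2(y_1,-y_1,y_2,-y_2,y_3,-y_3).\label{cusp}
\end{gather}
One blow-up resolves the cusp into a triangle of lines defined over $\QQ$. Thus $\tilde S$ and its exceptional divisor have good reduction outside $10$.

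\subsection{The curve}\label{curve}
Apart from one which vanishes identically, the thetanulls vanish on the conic only in six pairs of points. Modulo squares they generate the same group as the equations $q_j$ of these pairs \cite[4.2]{GS}. After rescaling the coordinate of \cite[4.4]{GS}, the $q_j$ are $t$ and the five polynomials $q(\zeta^kt)$, where $q=t^2-t-1$. So the pairs are the opposite vertices of an icosahedron. For a nonempty set $J$ of pairs let $C_J$ be the curve $y^2=\prod_{j\in J}q_j$. It has genus $|J|-1$.

\section{The arithmetic groups}

\subsection{Two quaternion orders}
Through $\phi\times\phi^k$, the lattice $\Lambda=H_1(B_0^2,\ZZ)$ is a free $\ZZ[\zeta]$-module of rank two. As $\delta^3$ generates the different, the polarisation is ${\rm tr}(\delta^{-3}h)$ for a diagonal unimodular Hermitian form $h$. Up to a unit factor, $h=\langle1,-d\rangle$ with $d\in O^\times$. Totally positive units are squares. Hence the signatures \cite[8.2]{GS} give $d=1$ for the surface, and $d=\varepsilon$ or $\varepsilon'$ for the curve. The group $SU(\Lambda)$ is the norm one group $\cO^1$ of the order
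\[
\cO=\left\{\begin{pmatrix}a&d\bar b\\ b&\bar a\end{pmatrix}:\ a,b\in\ZZ[\zeta]\right\},
\]
whose reduced discriminant is $(d\delta^2)=\p$.

For the surface the algebra is $M_2(F)$ and $\cO$ is an Eichler order of level $\p$. As $F$ has narrow class number one, we may take $\cO^1=\Gamma_0(\p)$. For the curve the algebra is ramified at one real place, hence at $\p$, and $\cO$ is maximal. In both cases $\delta={\rm diag}(\delta,-\delta)\in\cO$ normalises $\cO$, and its norm is a totally positive generator of $\p$. It is the Atkin--Lehner element. For these facts on orders, and for the volumes below, see \cite{Vo} and \cite[Ch.~IV]{vdG}. Put $\cO^1(m)=\cO^1\cap(1+m\cO)$.

\subsection{Theorem}\label{groups}
{\sl
{\rm(a)} The conic is the quotient of $\HH$, and $S^\circ$ is the quotient of $\HH^2$, by the respective group $\langle\cO^1(2),\delta\rangle$. In particular $S$ is the Baily--Borel compactification of
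\[
\langle\,\Gamma(2)\cap\Gamma_0(\p),\ \delta\,\rangle\backslash\HH^2 .
\]

{\rm(b)} In both cases the compositum of all theta covers has degree $64$ and belongs to the group $\cO^1(4)$. Over $\CC$, the intermediate covers of $S^\circ$ are exactly the $S_\Sigma$.}

\subsection{Proof of (a)}
Let $\Delta$ be the kernel of reduction modulo $2$ on $U(\Lambda)$. The determinant of an element of $\Delta$ is a root of unity congruent to $1$ modulo $2$, so it is $\pm1$. Hence $\Delta$ is generated by $\cO^1(2)$ and ${\rm diag}(1,-1)$, and the latter acts on the domain as $\delta$ does.

The map $\Theta$ is invariant under the Siegel group $\Gamma_4(2,4)$, and $\Gamma_4(2)/\Gamma_4(2,4)\cong\Lambda/2\Lambda$ equivariantly. The image of $\Delta$ in this quotient is fixed by $\zeta$, so it is zero. Thus $\Theta$ is $\Delta$-invariant. Its coordinates have weight $1/2$ and have no common zero on the Satake compactification. So $\Theta$ induces a finite morphism on the Baily--Borel compactification for $\Delta$, and the hyperplane class pulls back to half the Hodge class. By the Kodaira--Spencer isomorphism the Hodge class is numerically the orbifold logarithmic canonical class $K$. (For the curve, the definite place contributes a flat bundle.)

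Since $\zeta_F(-1)=1/30$, the orbifold Euler number of $\cO^1/\pm1$ is $2/5$ for the surface and $-2/15$ for the curve. By strong approximation $\cO^1/\cO^1(2)=SL_2(\FF_4)\cong A_5$. The orbifold Euler numbers for $\Delta$ are therefore $12$ and $-4$. On the surface $(K/2)^2=2\cdot12/4=6$, and on the curve $\deg K/2=2$. These are the degrees of the images, so both morphisms are birational. The images are normal, so both are isomorphisms. The boundary points are the singular points which are not quotient singularities, that is, the five cusps. \qed

\subsection{Proof of (b)}
The ratio of a thetanull and a coordinate of $\Theta$ transforms under $\Delta$ by a quadratic character, which is trivial on $\pm\cO^1(2^r)$ for some $r$. By strong approximation its restriction to $\cO^1(2)$ comes from a quadratic character of the level two subgroup of $SL_2(O_2)$.

Such a character is trivial on the elementary matrices of level four, which are squares. It is also trivial on the commutator of $\left(\begin{smallmatrix}1&2b\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. This commutator has level four and lower right entry $1-4b$. Together these matrices generate the level four subgroup. Hence all theta covers are dominated by the cover for $\cO^1(4)$, whose degree is $[\Delta:\pm\cO^1(4)]=64$. The six $Q_i$, respectively the six $q_j$, already give degree $64$. \qed

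\subsection{Characters}\label{chars}
The subsets $I$ are now the characters of $\Delta/\pm\cO^1(4)$, and likewise the subsets $J$ for the curve. The group $\cO^1/\cO^1(2)$ acts faithfully by projectivities. On $S$ it permutes the cusps, which form a projective frame, so it is the group $A_5$ of \ref{quadrics}. On the conic it is the icosahedral group.

The character with kernel $\cO^1(2)$ is $A_5$-invariant, so it is the full set $\{1,\dots,6\}$. Thus $I$ and its complement $I^c$ restrict to the same character $\psi$ of $\cO^1(2)$. We view the $32$ characters $\psi$ as characters of the level two subgroup of $SL_2(O/4)$ which are trivial on $-1$. As such they make sense for both orders, and for $\Gamma(2)$. They form $A_5$-orbits of lengths $1,6,15,10$, according as $\min(|I|,|I^c|)=0,1,2,3$.

The matrix $e={\rm diag}(\varepsilon^3,\varepsilon^{-3})\in\Gamma(2)$ is a scalar $\neq\pm1$ modulo $4$. The characters trivial on $e$ form an invariant subgroup of order $16=1+15$. Hence
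\begin{equation}\label{parity}
\psi(e)=(-1)^{|I|}.
\end{equation}

\section{The arithmetic of the covers of the Shimura surface}

\subsection{The representations $H_I$}\label{HI}
Let $I\neq\emptyset$, and let $\tilde S_I$ be the minimal resolution of the normalisation of $\tilde S$ in $S_I$. Let $H_I\subset H^2(\tilde S_{I,\bar\QQ},\QQ_\ell)$ consist of the anti-invariant classes orthogonal to all curves over the cusps and nodes. This is the eigenspace for the character $I$ in the cuspidal cohomology of $\cO^1(4)\backslash\HH^2$, see \cite[Ch.~VI]{vdG}. We write
\[
H_I=T_I\oplus A_I(-1)
\]
for its decomposition into transcendental and algebraic classes.

Let $\cL_I$ be the anti-invariant part of the direct image of $\QQ_\ell$ under $S_I\to S^\circ$. By Theorem \ref{groups} it is lisse of rank one away from the nodes. At a node on $Q_i$ its stalk is nonzero exactly when $i\notin I$. In the Grothendieck group of Galois representations,
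\begin{equation}\label{euler}
H_I=\sum_j(-1)^jH^j_c(S^\circ_{\bar\QQ},\cL_I).
\end{equation}
Indeed, Hilbert modular surfaces have irregularity zero. A cusp which splits in the cover contributes the same character to $H^0$ and $H^1$ of the boundary, because the sides of its triangle are rational. A cusp which does not split contributes no anti-invariant class in these degrees.

The smooth part of $S^\circ$ has Euler number $12-24/2=0$. So \eqref{euler} gives
\begin{equation}\label{dim}
\dim H_I=24-4|I| .
\end{equation}
By \ref{good} and purity of the branch locus, the cover is \'etale on the smooth part over $\ZZ[1/10]$, and it is tame along the boundary. Thus $H_I$ is unramified outside $10\ell$. The trace of Frobenius at $p$ is the sum $\tau_I(p)$ of the local traces of $\cL_I$ over $S^\circ(\FF_p)$. Where $Q_I(x)\neq0$, the local trace is the Legendre symbol of $Q_I(x)$.

\subsection{The building blocks}\label{blocks}
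We need four elliptic curves, the first of which is the curve $E$ of \cite{GS}:
\begin{align*}
E_1&:\ y^2=x(x^2+x-1), & E_2&:\ y^2=x(x-1)(x+4),\\
E_3&:\ y^2=x(x^2-5x+5), & E_4&:\ y^2=x(x+4)(x+\varepsilon^2).
\end{align*}
Let $\As E_j$ be the tensor induction of $H^1(E_j)$ from $F$ to $\QQ$. For $j\le3$ it is $\Sym^2E_j\oplus\chi_5(-1)$, where $\Sym^2E_j$ stands for $\Sym^2H^1(E_j)$.

Let $V_{16}$ and $V_{20}$ be the representations of the weight three newforms
\begin{align*}
\eta(4z)^6&=q-6q^5+9q^9+10q^{13}-30q^{17}+\dots,\\
f_{20}&=q-2q^2+4q^3+4q^4-5q^5-8q^6-4q^7+\dots
\end{align*}
of levels $16$ and $20$. They have CM by $\QQ(i)$ and $\QQ(\sqrt{-5})$. Let $\varrho$ be the representation induced from the character of $F(\sqrt\varepsilon)/F$, and put
\[
N_{16}=V_{16}\oplus\varrho(-1),\qquad N_{20}=V_{20}\oplus({\bf 1}\oplus\chi_{-4})(-1).
\]

Finally let $R$ be Klein's quadric $s_1=s_2=0$, and let $R_I$ be its double cover $y^2=Q_I$. The stabiliser $G_I$ of $I$ in $A_5$ acts on $R_I$, fixing $y$. Consider the classes in $H^2(R_I)$ which are $G_I$-invariant and anti-invariant under $y\mapsto-y$. Call this space $W_3$ if $I$ is an edge triple and $W_5$ if $|I|=5$. We shall see in \ref{klein} that these have dimensions $4$ and $8$ and come from products of hyperelliptic curves.

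\subsection{Theorem}\label{main}
{\sl For every prime $\ell$, the representations $H_I$ of ${\rm Gal}(\bar\QQ/\QQ)$ are as follows. Exponents denote multiplicities.}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\hline
|I| & H_I\\ \hline
1 & W_5^{\,2}\oplus N_{16}\\
2 & \big(\As E_2\oplus(\As E_3\otimes\chi_5)\oplus(\As E_4)^2\big)\otimes\chi_{-4}\\
3,\ \text{edge triple}\quad & W_3^{\,2}\oplus N_{20}\\
3,\ \text{otherwise} & (W_3^{\,2}\oplus N_{20})\otimes\chi_{-4}\\
4 & \As E_1\oplus(\As E_3\otimes\chi_5)\\
5 & N_{16}\\
6 & 0\\ \hline
\end{array}
\]
{\sl The transcendental part $T_I$ is obtained by replacing $N_{16}$, $N_{20}$ by $V_{16}$, $V_{20}$, and $\As E_j$ by $\Sym^2E_j$ for $j\le3$.}

\medskip
The result of \cite{GS} is the missing row $I=\emptyset$, which reads $(\As E_1)^5$. The proof of the theorem takes up Sections \ref{s:JL}--\ref{s:alg}.

\subsection{Corollary}
{\sl For every subgroup $\Sigma$ one has, up to the Euler factors at $2$ and $5$,
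\[
\zeta(S_\Sigma,s)=\zeta(s)\,\zeta_F(s-1)\,\zeta(s-2)\,L(\As E_1,s)^5\prod_{\emptyset\neq I\in\Sigma}L(H_I,s).
\]
The minimal resolution of the Baily--Borel compactification of the top surface has $p_g=191$, transcendental rank $635$ and Picard number $371$.}

\medskip
\emph{Proof.} Removing the exceptional curves from \cite[6.9]{GS} gives the formula for $S^\circ$, and \eqref{euler} gives the rest. Summing over $|I|=0,\dots,5$, the transcendental rank is
\[
15+6\cdot18+15\cdot14+20\cdot10+15\cdot6+6\cdot2=635,
\]
and $p_g=5+6\cdot5+15\cdot4+20\cdot3+15\cdot2+6=191$.

On passing from $\Delta$ to $\cO^1(4)$, the translation lattice of a cusp is multiplied by $2$ and its group of multipliers shrinks from $\langle\varepsilon^6\rangle$ to $\langle\varepsilon^{12}\rangle$. So there are $5\cdot64/8=40$ cusps, each resolved by a cycle of six curves. The Euler number is $64\cdot12+240=1008$. Hence $b_2=1006$, and the Picard number is $1006-635$. \qed

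\section{Relation with the Shimura curve}\label{s:JL}

We extend coefficients to $\bar\QQ_\ell$ when convenient. We write $U\sim U'$ if two representations agree on an open subgroup of the Galois group. We call $U$ \emph{strongly irreducible} if it is irreducible on every open subgroup. The conjugate of $U$ by a Galois element which is nontrivial on $F$ is denoted by $U^\sigma$. From now on $1\le|I|\le5$, as \eqref{dim} settles the last row of the table.

\subsection{Old and new classes}\label{oldnew}
Let $Y=(\Gamma(2)\cap\Gamma_0(\p))\backslash\HH^2$. By \ref{chars} this is $S_{\{1,\dots,6\}}$. Its cuspidal cohomology with coefficients in $\psi$ is $H_I\oplus H_{I^c}$, and the two summands are the eigenspaces of $\delta$. Let $N$ be the pull-back to $Y$ of the cuspidal cohomology of $\Gamma(2)$ with coefficients in $\psi$. The old part is $N\oplus\delta N$, and the new part is its orthogonal complement. Accordingly $H_I=H_I^\old\oplus H_I^\nw$, and $N$ projects isomorphically onto $H_I^\old$.

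The pair $\{N,\delta N\}$ is Galois stable for our model of $Y$. To see this, recall that on the canonical model both degeneracy maps to $\Gamma(2)\backslash\HH^2$ are defined over $\QQ$. The Galois actions of the two models differ by automorphisms of $Y$. An automorphism of $Y$ comes from an element of the commensurator $PGL_2^+(F)\rtimes{\rm Gal}(F/\QQ)$ which normalises the group of $Y$. It therefore permutes the two maximal compact subgroups containing the Iwahori subgroup at $\p$, and so it permutes the two degeneracy maps.

Hence $H_I^\old$ and $H_I^\nw$ are stable under the Galois group, and also under $G_I$. Let $\kappa$ be the character by which the Galois group permutes $N$ and $\delta N$. The map $n+\delta n\mapsto n-\delta n$ gives
\begin{equation}\label{kappa}
H_I^\old\cong H_{I^c}^\old\otimes\kappa .
\end{equation}

\subsection{Lemma}\label{JL}
{\sl There is a set $J$ with $|J|=|I|$ and a family of two-dimensional representations $V$ such that
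\[
H^1(C_J)\oplus H^1(C_{J^c})\sim\bigoplus V,\qquad
H_I^\nw\oplus H_{I^c}^\nw\sim\bigoplus V\otimes V^\sigma .
\]
Each $\Sym^2V$ is strongly irreducible, and so is $V\otimes V^\sigma$ unless $V\sim V^\sigma$.}

\medskip
\emph{Proof.} Let $B$ be one of our two quaternion algebras. The middle cuspidal cohomology of the Shimura variety of $B^\times$, in the limit over all levels, is $\bigoplus\pi_f^B\otimes U_\pi$. Here $\pi$ runs over the cuspidal representations of $GL_2$ over $F$ of parallel weight two which have a Jacquet--Langlands transfer $\pi^B$, see \cite{JL}. Let $V_\pi$ be the Galois representation of $\pi$. Then $U_\pi\sim V_\pi$ for the curve \cite{Ca}, and $U_\pi\sim V_\pi\otimes V_\pi^\sigma$ for the surface (\cite{HLR}, with semisimplicity from \cite{Ne}).

Restriction to the identity component is surjective, and equivariant for the finite adelic points of the norm one group. For a Hecke character $\nu$ of finite order, multiplication by the locally constant function $\nu\circ{\rm Nrd}$ takes the $\pi$-part to the $\pi\otimes\nu$-part. It does not change restrictions. At each finite level, the characteristic function of the identity component is an average of such functions. It follows that twists of $\pi$ have the same image, and that different twist classes have independent images. It also follows that restriction is injective on the $\pi$-part if $\pi$ has no nontrivial self-twist, that is, no CM.

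Now take $\psi$-eigenspaces for the closure of $\cO^1(2)$. Away from $\p$ the groups and the local representations are the same for both algebras. For the curve, the group at $\p$ is the full norm one group of a division algebra. It has a nonzero fixed space exactly when $\pi^B_\p$ is a character, that is, when $\pi_\p$ is a twist of the Steinberg representation. The fixed space is then a line.

For the surface, the group at $\p$ is the Iwahori subgroup of $SL_2$. The Iwahori subgroup of $GL_2$ acts on its fixed space through the determinant. So this space is nonzero only if $\pi_\p$ is a twist of an unramified principal series or of the Steinberg representation. In the first case it is spanned by vectors fixed by the two maximal compact subgroups, and the classes are old. In the second case it is a line, the classes are new, and $\pi$ has no CM.

Thus the same twist classes occur on the curve and in the new part, with the same multiplicities. The orbit lengths in \ref{chars} allow us to take $|J|=|I|$. Each $V_\pi$ is irreducible, not induced, and has distinct Hodge--Tate weights. So the Zariski closure of its image contains $SL_2$. Its determinant is potentially $\QQ_\ell(-1)$, and Goursat's lemma gives the last assertion. \qed

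\medskip
We shall also use that in the part belonging to a $\pi$ without CM all Tate classes are algebraic \cite{HLR}.

\subsection{The old part}\label{oldpart}
The surface $\Gamma(2)\backslash\HH^2$ is smooth and rational, with Euler number $4$, see \cite{Hi}. As in \eqref{euler} we get $\dim N=4$. The matrix $m={\rm diag}(\varepsilon^3,1)$ is congruent to $1$ modulo $2$, so it acts on $N$. It is antiholomorphic in one variable, so it interchanges $N^{2,0}\oplus N^{0,2}$ and $N^{1,1}$. Hence $\dim N^{2,0}=1$.

Suppose that $|I|$ is odd. The stabiliser of $\psi$ in $A_5$ has even order, so we may assume that $s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ fixes $\psi$. Then $s$ acts on $N$ as a rational involution. Since $msm^{-1}s^{-1}=e$, it anticommutes with $m$ by \eqref{parity}. Its eigenspaces are therefore $N^{2,0}\oplus N^{0,2}$ and $N^{1,1}$. By the Lefschetz $(1,1)$ theorem,
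\[
\dim T_I^\old=\dim A_I^\old=2\qquad(|I|\text{ odd}).
\]

Suppose that $|I|$ is even. The curve $y^2=x(x-1)(x-\varepsilon)$ has $j=2048$, as does $E_3$. So it is modular over $F$ and has no CM. Its discriminant is $16$ times a unit, so its conductor divides $16$. Now $\Gamma_0(16)$ is conjugate under ${\rm diag}(4,1)$ to a group containing $\Gamma(4)$ and $e$. Hence this curve contributes to $N$ for some $\psi$ with $\psi(e)=1$. This $\psi$ is nontrivial, because $\Gamma(2)\backslash\HH^2$ is rational. The $15$ such characters are conjugate, so
\[
H_I^\old\sim\As E_3\qquad(|I|\text{ even}).
\]

\subsection{The new part}\label{newpart}
We go through the curves $C_J$ over $\bar\QQ$. For $|J|=2$ we have $C_J\cong E_1$.

For $|J|=4$ we use the conic $X^2+Y^2+Z^2=0$, on which the six pairs are cut out by $X=\pm\varepsilon Y$, $Y=\pm\varepsilon Z$ and $Z=\pm\varepsilon X$. Then $C_J$ is $y^2=(X^2-\varepsilon^2Y^2)(Z^2-\varepsilon^2X^2)$. It is a $(\ZZ/2\ZZ)^3$-cover of the line with coordinate $Y^2/X^2$. Three of its quadratic subcovers have genus one. They are branched at $\varepsilon^{-2}$, at $-1-\varepsilon^2$ and at two of $0,-1,\infty$, and so they are $E_2$, $E_4$ and $E_4^\sigma$. The two reductions of $E_4$ over $29$ have traces $\pm6$ and $\pm10$, with Frobenius fields $\QQ(\sqrt{-5})$ and $\QQ(i)$. Hence $\As E_4$ is strongly irreducible.

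For $|J|=3$, diagonalising the cyclic permutation of $X,Y,Z$ gives the curve
\[
y^2=f_a(t)=t^6+at^3-1,\qquad a=8+11\varepsilon,\quad a+a'=27,\quad aa'=31,
\]
or its conjugate. It has an action of $S_3$, so its $H^1$ is potentially $V^2$. For $p\ge7$ let $h_p$ be the coefficient of $X^{\lfloor p/3\rfloor}$ in $(X^2+aX-1)^{(p-1)/2}$. The Cartier--Manin matrix is diagonal or antidiagonal with entries $\pm h_p$. Up to sign,
\begin{gather*}
h_7=3(a^2-1),\qquad h_{11}=10a(a^2-2),\qquad h_{13}=15(a^4-4a^2+1),\\
h_{17}=56a(a^4-5a^2+3),\qquad h_{19}=84a^6-630a^4+756a^2-84 .
\end{gather*}
At the two primes over $19$ we have $a\equiv6$ and $a\equiv2$, and $h_{19}$ vanishes only at the first. So $V\not\sim V^\sigma$, and $U_3=V\otimes V^\sigma$ is strongly irreducible.

For $|J|=5$ the curve is $y^2=f(t)=t^{10}-11t^5-1$. Let $V_j$ be the eigenspaces of $t\mapsto\zeta t$ on $H^1$. Then $V_j\sim V_{-j}$ and $V_j^\sigma\sim V_{2j}$. Modulo $11$ the curve is $y^2=t^{10}-1$, whose Jacobian is geometrically isogenous to $B_0^2$. As $11$ splits completely in $\QQ(\zeta)$ and the CM type of $B_0$ is primitive, the four conjugates of Frobenius generate distinct ideals. So every power of Frobenius has at least four distinct eigenvalues. Hence $V_1\not\sim V_2$, and $U_1=V_1\otimes V_2$ is strongly irreducible.

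We have $\dim H_I^\nw=20-4|I|$ by \eqref{dim}. Lemma \ref{JL} now gives
\begin{equation}\label{potential}
\begin{array}{ll}
H_I^\nw\sim U_1^4,\quad H_{I^c}^\nw=0 & (|I|=1),\\[2pt]
H_I^\nw\oplus H_{I^c}^\nw\sim\As E_1\oplus\As E_2\oplus(\As E_4)^2\quad & (|I|=2),\\[2pt]
H_I^\nw\sim U_3^2 & (|I|=3).
\end{array}
\end{equation}

\subsection{Klein's quadric}\label{klein}
Let $\omega$ be a primitive cube root of unity and $\sqrt{-3}=\omega-\omega^2$. Parametrise $R$ by
\begin{gather*}
x=(2\mu+\omega^2tu+\omega,\ \ 2\mu+tu+1,\ \ 2\mu+\omega tu+\omega^2,\ \ -3\mu+n,\ \ -3\mu-n),\\
\mu=(t-u)/(2\sqrt5),\qquad n=\sqrt{-3}\,(t+u)/2 .
\end{gather*}
Substitution gives $Q_1=-(t^2+\varepsilon^2t-1)(u^2+\varepsilon^{-2}u-1)$. For the edge triple $I(45)=\{1,4,6\}$ it follows that $Q_I=-f_a(t)f_{a'}(u)$.

We can also put $x_k=\sum_{j=1}^4\zeta^{jk}z_j$ with $(z_1,\dots,z_4)=(1,-t,u,tu)$ and $\zeta+\zeta^{-1}=\varepsilon^{-1}$. Then $Q_2=-\sqrt5\,q(t)q(u)$, and $Q_I=-25\sqrt5\,f(t)f(u)$ for $I=\{2,\dots,6\}$.

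In both cases the anti-invariant part of $H^2(R_I)$ is the tensor product of the $H^1$ of two curves from \ref{newpart}. Taking invariants of $G_I=S_3$ gives $W_3\sim U_3$. In the second case $G_I$ is dihedral of order ten; let $r_1,r_2$ be its irreducible representations of dimension two. The $5$-cycle acts by $(t,u)\mapsto(\zeta t,\zeta^2u)$. Hence $W_5=W^{(1)}\oplus W^{(2)}$, where $W^{(j)}\sim U_1$ comes from $r_j\otimes r_j$. Both summands are Galois stable, since the Galois group commutes with $G_I$ and permutes the two rulings.

For $|I|=1$ or $5$, the stabiliser of $I$ in $S_5$ contains a $4$-cycle. It sends $Q_I$ to $-Q_I$ and interchanges $r_1$ and $r_2$. Its lift $y\mapsto iy$ commutes with the Galois action up to $\chi_{-4}$. In particular $W^{(2)}\cong W^{(1)}\otimes\chi_{-4}$.

\section{Counting points}\label{s:count}

All representations in the theorem are semisimple, with traces independent of $\ell$. So we may take $\ell=2$. We use the following consequence of Schur's lemma. Let $U\sim U'$ be strongly irreducible representations of ${\rm Gal}(\bar\QQ/\QQ)$, unramified outside $10$ and self-dual with values in $\QQ_\ell(-2)$. Then $U'\cong U\otimes\alpha$ for a character $\alpha$ modulo $40$ with $\alpha^2=1$. Below, $\alpha,\beta,\gamma$ denote such characters. Each is determined by its values at $3,7,13$, and also by its values at $13$, $17$ and any one of $3,7,11$.

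\subsection{The points of $S^\circ$}\label{points}
By \cite[6.9]{GS},
\begin{equation}\label{number}
\#S^\circ(\FF_p)=1+p^2+(1+6\chi_5(p))p+5(a_p(E_1)^2-p).
\end{equation}
For $p=3,7,11,13,17$ this is $0,0,144,60,300$. Hence the following list of $S_5$-orbits is complete, apart from the $24$ nodes for $p=11$. The last column gives the number $m$ of indices $i$ for which $\cL_{\{i\}}$ has local trace $-1$.
\[
\begin{array}{clcc}
\hline
p&\text{point}&\text{length of orbit}&m\\ \hline
11&(1,-1,6,-6,0)&60&4\\
&(0,0,1,7,9)&60&3\\ \hline
13&(1,5,-1,-5,0)&30&5\\
&(1,1,-1,-1,5)&30&4\\ \hline
17&(1,4,-1,-4,0)&30&1\\
&(1,1,-1,-1,4)&30&0\\
&(0,0,1,3,4)&60&4\\
&(0,0,1,7,9)&60&4\\
&(1,-1,3,5,9)&120&3\\ \hline
\end{array}
\]
The only vanishing value is that of $Q_3$ at the first point. Its sign is forced by $\tau_{\{1,\dots,6\}}(11)=0$.

The average of the local traces at a point, over all $I$ of size $k$, is the coefficient of $z^k$ in $(1-z)^m(1+z)^{6-m}$ divided by $\binom6k$. This gives $\tau_I(13)$ and $\tau_I(17)$.

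For $p=11$ three more observations are needed. First, an odd permutation replaces $m$ by $6-m$. Secondly, at $(0,0,1,7,9)$ the plus signs form the edge triple $I(12)$, so this orbit contributes $6(1-3+6)=24$ for an edge triple. Thirdly, at a node the five nonzero $Q_i$ differ by fifth roots of unity, which are squares. So the nodes contribute $4(6-k)$ for even $k$ and $0$ for odd $k$.

The results are in the upper half of the following table. The lower half lists the traces of the building blocks. Those of the elliptic curves come from counting their points.
\[
\begin{array}{l|rrrrr}
\hline
p&3&7&11&13&17\\ \hline
\tau_I,\ |I|=1&0&0&0&-30&10\\
\tau_I,\ |I|=2&0&0&0&8&8\\
\tau_I,\ \text{edge triple}&0&0&24&6&54\\
\tau_I,\ |I|=4&0&0&16&-12&36\\
\tau_I,\ |I|=5&0&0&0&10&-30\\ \hline
a_p(E_1)^2&4&4&0&4&36\\
a_p(E_2)^2&0&16&16&4&4\\
a_p(E_3)^2&4&4&16&16&0\\
\As E_4&2&-6&-16&10&2\\
W_3\ \ (\text{mod }p)&-2&2&1&3&10\\
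W_5\ \ (\text{mod }p)&&&&-20&20\\ \hline
\end{array}
\]
The trace on $A_I(-1)$ is divisible by $p$. So the trace on $T_I$ is congruent to $\tau_I(p)$ modulo $p$. The table also shows that $E_1,E_2,E_3$ are pairwise non-isogenous over $\bar\QQ$.

\subsection{The traces on $W_3$ and $W_5$}
For a proper variety over $\FF_p$, the number of points is congruent modulo $p$ to the alternating trace of Frobenius on the cohomology of the structure sheaf \cite{Fu}. Apply this to the twists of $R_I$ by $G_I$ and average. For $p\ge7$ it follows that the traces on $W_3$ and $W_5$ are congruent to those of the Cartier operator on the invariant regular $2$-forms of $R_I$.

These forms are $g\,\Omega/y$, where $\Omega$ is the residue form of $s_2$ and $g$ is an invariant polynomial of degree $|I|-2$. In both parametrisations of \ref{klein}, $s_2$ becomes a rational multiple of the standard Segre form. Its discriminant is $5$ modulo squares, so $\Omega$ is a rational multiple of $\sqrt5\,dt\wedge du$. Recall that the Cartier operator is $p^{-1}$-linear. If $P^{(p-1)/2}=\sum c_nt^n$, it sends $t^jdt/\sqrt P$ to $\sum_kc_{pk+p-1-j}^{1/p}\,t^kdt/\sqrt P$.

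For $W_3$ we have $g=\mu$, which gives the rational form $(t-u)\,dt\wedge du/\sqrt{-f_a(t)f_{a'}(u)}$. Its eigenvalue is $h_ph_p'$. The formulas in \ref{newpart} give the values $2,1,3,10$.

For $p=3$ we count directly. The quadric $R$, and each of its twists by $G_I=S_3$, has ten points. The sum of the Legendre symbols of $Q_I$ is $-4$ for the identity, $2$ for an element of order three and $-4$ for an involution. The trace on $W_3$ is $(-4+2\cdot2-3\cdot4)/6=-2$.

For $W_5$ the invariant cubics are spanned by $g_1=u-t^3u^2$ and $g_2=t^2+tu^3$. A rational basis is $g_1+g_2$, $\sqrt5(g_1-g_2)$. Up to a rational factor, $\Omega/y=c\,dt\wedge du/\sqrt{f(t)f(u)}$ with $c^4=5$. Write $(X^2-11X-1)^{(p-1)/2}=\sum d_nX^n$. Without the constant $c$, the Cartier operator interchanges the forms of $g_1$ and $g_2$, with the factor
\[
d_2d_5\equiv2\cdot(-1)\quad(p=13),\qquad d_3d_6\equiv4\cdot7\quad(p=17).
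\]
The constant contributes $5^{-(p-1)/4}$, which is $5$ and $4$ respectively. So both rational forms have eigenvalue $-10$ for $p=13$ and $10$ for $p=17$.

\subsection{The case $|I|=4$}
By \ref{oldpart} and \eqref{potential}, $T_I=(\Sym^2E_3\otimes\alpha)\oplus(U\otimes\beta)$, where $U$ is one of $\Sym^2E_1$, $\Sym^2E_2$, $\As E_4$. The congruence at $3$ excludes the second possibility, and the one at $7$ excludes the third. The five congruences now say
\[
\alpha\beta(3)=\alpha\beta(7)=-1,\quad\alpha(11)=1,\quad\alpha(13)=-1,\quad\beta(13)=\beta(17)=1 .
\]
Thus $\alpha\beta=\chi_5$ and $\beta=1$.

\subsection{The case $|I|=2$}
What remains of \eqref{potential} gives
\[
T_I=(\Sym^2E_2\otimes\alpha)\oplus(\Sym^2E_3\otimes\beta)\oplus(\As E_4\otimes M),\qquad\dim M=2 .
\]
Take $I=\{1,2\}$. Its stabiliser in $S_5$ is dihedral of order eight and acts on $S_I$ over $\QQ$, fixing $y$. The central element $g=(14)(23)$ is a commutator, so it is trivial on the first two summands.

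The argument for \eqref{euler} applies also to Frobenius composed with $g$. For $p=3$ the fixed points of this map have the form
\[
(a+bi,\ -a+di,\ -a-di,\ a-bi,\ c),\qquad(a:b:d:c)\in\PP^3(\FF_3).
\]
Eight of them lie on $S^\circ$, namely $(0:\pm1:\pm1:1)$ and $(1:\pm1:\pm1:0)$. At each of them $Q_1=Q_2\neq0$. So the twisted trace is $8$.

As $8\not\equiv\tau_I(3)$ modulo $3$, the element $g$ is nontrivial on $M$. Hence the dihedral group acts irreducibly on $M$, with $g=-1$, and the Galois group acts by a character $\gamma$. The two congruences at $3$ read $\beta+4\gamma\equiv0$ and $\beta-4\gamma\equiv8$. They give $\beta(3)=1$ and $\gamma(3)=-1$. The congruences at $7,13,17$ give
\begin{gather*}
\alpha(7)=\gamma(7)=-\beta(7),\qquad \alpha(13)=\gamma(13)=-\beta(13)=1,\\
\alpha(17)=\gamma(17)=1 .
\end{gather*}
Thus $\gamma=\alpha=\chi_{-4}$ and $\beta=\chi_{-4}\chi_5$.

\subsection{The case $|I|=5$}
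Here $T_I=T_I^\old$ has rank two. By \cite{Li}, an orthogonal motive of rank two over $\QQ$ of type $(2,0),(0,2)$ belongs to a CM newform of weight three with rational coefficients. By \cite{Sc}, such a form is determined by its CM field up to a twist. The twist is quartic for $\QQ(i)$, and quadratic if the only units of the field are $\pm1$.

The $4$-cycle of \ref{klein} gives $T_I\cong T_I\otimes\chi_{-4}$, so the field is $\QQ(i)$. Thus $T_I$ is the quartic twist of $V_{16}$ by some $2^j5^k$. The four possible traces are $\pm10,\pm24$ at $13$, and $\pm30,\pm16$ at $17$. In each case they are distinct modulo $p$. So the table shows that $2^j5^k$ is a fourth power modulo $13$ and $17$. This means $j+k\equiv2j+k\equiv0$ modulo $4$. Hence $T_I=V_{16}$.

\subsection{The cases $|I|=3$ and $|I|=1$}
A $3$-cycle has no fixed point on $S^\circ$. For $|I|=1$, the $5$-cycle in $G_I$ fixes only four nodes, where $\cL_I$ vanishes. In both cases the cycle has trace zero on $H_I$, by the Lefschetz formula. So its invariants have dimension $4$. They contain $T_I^\old$, since $G_I$ is dihedral and $h^{2,0}(H_I^\old)=1$. By \eqref{potential} and strong irreducibility they meet $H_I^\nw$ in zero.

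Let $I$ be an edge triple. Then $H_I^\nw$ is the standard representation of $S_3$ tensored with a Galois representation $\sim U_3$. So $H_I^\nw=(W_3\otimes\alpha)^2$. The part $T_I^\old$ is cut out of $T_I$ by the $3$-cycle, so it belongs to a CM form $\sum c_nq^n$ unramified outside $10$. The congruences at $3$ and $7$ show that $c_3c_7\neq0$. So $3$ and $7$ split in the CM field, which must be $\QQ(\sqrt{-5})$.

Then $c_{11}=c_{13}=c_{17}=0$, and the congruences at these three primes give $\alpha=1$. Those at $3$ and $7$ now give $c_3=4$ and $c_7=-4$. The twist relative to $f_{20}$ is therefore $1$ or $\chi_{-20}$, and $T_I^\old=V_{20}$. An odd permutation maps $Q_I$ to $-Q_J$ with $J$ in the other orbit of triples, so $H_J\cong H_I\otimes\chi_{-4}$.

Let $|I|=1$. Since $H_I^\nw$ has a rational structure, it is $(r_1\otimes U^{(1)})\oplus(r_2\otimes U^{(2)})$ with $U^{(j)}\sim U_1$. The $4$-cycle gives $U^{(2)}\cong U^{(1)}\otimes\chi_{-4}$. Comparing with \ref{klein} and using \eqref{kappa}, we find
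\[
T_I=(W_5\otimes\alpha)^2\oplus(V_{16}\otimes\kappa).
\]
The congruences are $-40\alpha+10\kappa\equiv-30$ modulo $13$ and $40\alpha-30\kappa\equiv10$ modulo $17$. They force $\alpha$ and $\kappa$ to be trivial at both primes. So $\alpha,\kappa\in\{1,\chi_{-4}\}$, and these twists change neither $W_5$ nor $V_{16}$.

This determines every $T_I$.

\section{The algebraic classes}\label{s:alg}

By Section \ref{s:JL}, $\dim A_I=2$ for $1\le|I|\le5$. It remains to find the Galois action on $A_I$.

\subsection{Even subsets}
Here $A_I$ is the sum of an old and a new quadratic character. Subtracting the trace on $T_I$ from $\tau_I$ shows that $A_I$ has trace $0$ at $3$. At $11$ its trace is $2$ for $|I|=4$ and $-2$ for $|I|=2$.

We also need the prime $31$, where a congruence modulo $8$ suffices. All four elliptic curves have full $2$-torsion over $\FF_{31}$, so their traces are divisible by $4$. By \eqref{number}, $S^\circ$ has $1000+5a_{31}(E_1)^2$ smooth points over $\FF_{31}$, a multiple of $8$. A point of $S^\circ$ fixed by a subgroup of order four lies in the orbit of $(1,i,-1,-i,0)$ or of $(1,1,-1,-1,i)$, so it is not defined over $\FF_{31}$. Thus all orbits have length divisible by $4$.

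An orbit of smooth points contributes to $15\tau_I$ its length times a sum of $15$ signs. This is congruent to its length modulo $8$. The nodes contribute $8$ or $16$ to $\tau_I$. So $\tau_I(31)\equiv0$ modulo $8$. The trace on $T_I$ is congruent to $-62$ for $|I|=4$ and to $62$ for $|I|=2$. Hence the trace on $A_I$ at $31$ is $2$ and $-2$ respectively.

The only characters modulo $40$ of order at most two which are trivial at $11$ and $31$ are $1$ and $\chi_5$. We conclude that $A_I={\bf 1}\oplus\chi_5$ for $|I|=4$, and $A_I=({\bf 1}\oplus\chi_5)\otimes\chi_{-4}$ for $|I|=2$.

\subsection{Odd subsets}
Let $Z\subset\tilde S$ be a curve whose inverse image in the normal double cover splits as $Z^++Z^-$. Put $z=Z^+-Z^-$. On anti-invariant classes we use half the intersection form. Then $z^2=Z^2-2Z^+\!\cdot Z^-\le Z^2$. The class $z$ has nonzero image in $A_I$ if its square is still negative after projecting away from the anti-invariant exceptional classes.

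By \eqref{cusp}, each cusp divides $\{1,\dots,6\}$ into three pairs. The two quadrics in a pair have the same order along each side of the triangle, by symmetry. Suppose that $I$ does not consist of one index from each pair. Then two sides lie in the branch locus, and there is no anti-invariant class over this cusp.

The remaining case occurs only for triples, and for $I(ab)$ only at the cusps $a$ and $b$. Then all three sides are branched or none is. By \eqref{parity} the cusp does not split. So if there are anti-invariant classes, they come from a hexagon. For suitable signs their Gram matrix has $-3$ on the diagonal and $-1$ elsewhere. If $Z$ has intersection number one with each side, projection raises $z^2$ by $\frac12\big(3-(\pm1\pm1\pm1)^2/5\big)\le7/5$.

Let $Z$ be the strict transform of the plane section $x_1=x_2$. It meets no node. It passes through three cusps, with intersection number one with each side, so $Z^2=6-9=-3$. Translate so that $x_1=x_2=0$. Then $8Q_1Q_2Q_4=2s_3^2-\Phi$ and $Q_6=-Q_2$. Hence on $Z$
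\[
Q_{I(12)}=(s_3/2)^2,\qquad Q_{I(45)}=-(s_3/2)^2 .
\]
In both covers the projection of $z$ has square at most $-3+14/5<0$. The Galois group acts on it by ${\bf 1}$ and by $\chi_{-4}$ respectively. As $A_5$ is transitive on edge triples, $A_I={\bf 1}\oplus\chi_{-4}$ for each of them.

Now let $I$ be the complement of $\{3\}$. The quadric $Q_3$ meets $S$ in two twisted cubics over $F$, which are $(-3)$-curves on $\tilde S$ \cite[5.4, 6.3]{GS}. Let $Z$ be the one through $P=(1,-1,\varepsilon^3,-\varepsilon^3,0)$. The $5$-cycle in $G_I$ has two fixed points on $Z$, and these are the nodes on $Z$. The cover is unramified there. So on $Z$ it can only be branched at the five cusps. These are permuted transitively, and the number of branch points is even. Hence the cover splits over $Z$.

Each of the two nodes raises $z^2$ by $1/2$, so the projection of $z$ is nonzero. At $P$ we have $Q_1=Q_2$, $Q_5=Q_6$ and $Q_4=4\varepsilon^3$. Thus ${\rm Gal}(\bar\QQ/F)$ acts on $z$ by the character of $F(\sqrt\varepsilon)$. Since $\varrho$ is irreducible, $A_I=\varrho$.

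Finally $\varrho\otimes\chi_{-4}\cong\varrho$, because $\varepsilon\varepsilon'=-1$. So \eqref{kappa} gives $A_I=\varrho$ for $|I|=1$ as well. Theorem \ref{main} is proved. \qed

\subsection{Remarks}
(a) The reduction modulo $11$ in \ref{newpart} shows that the Jacobian of $C_J$ has no elliptic factor when $|J|=5$. The complete decomposition into elliptic curves reported in \cite[4.7]{GS} must therefore be read as a statement on the subtower with $|J|$ even.

(b) The isomorphisms in Theorem \ref{main} are isomorphisms of Galois representations. The Tate conjecture predicts that they are induced by algebraic correspondences, for instance between $S_I$ and $R_I$ for a triple $I$. We have not constructed these. The correspondences in \cite{GS} and \cite{Lo} pass through K3 surfaces, and we know of no K3 quotient of the covers which carries $W_3$ or a part of $W_5$.

\begin{thebibliography}{HLR}

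\bibitem[Ca]{Ca} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 409--468.

\bibitem[EK]{EK} N. Elkies, A. Kumar, \emph{K3 surfaces and equations for Hilbert modular surfaces}, Algebra Number Theory 8 (2014), no.~10; arXiv:1209.3527.

\bibitem[Fu]{Fu} W. Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. 42 (1978), 189--196.

\bibitem[GS]{GS} B. van Geemen, M. Sch\"utt, \emph{Two moduli spaces of abelian fourfolds with an automorphism of order five}, arXiv:1010.3897.

\bibitem[vdG]{vdG} G. van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem[HLR]{HLR} G. Harder, R. P. Langlands, M. Rapoport, \emph{Algebraische Zyklen auf Hilbert-Blumenthal-Fl\"achen}, J. Reine Angew. Math. 366 (1986), 53--120.

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Hilbert's modular group of the field $\QQ(\sqrt5)$ and the cubic diagonal surface of Clebsch and Klein}, Russian Math. Surveys 31:5 (1976), 96--110.

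\bibitem[JL]{JL} H. Jacquet, R. P. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Kl]{Kl} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, 1884.

\bibitem[LL]{LL} J.-P. Labesse, R. P. Langlands, \emph{$L$-indistinguishability for $SL(2)$}, Canad. J. Math. 31 (1979), 726--785.

\bibitem[Li]{Li} R. Livn\'e, \emph{Motivic orthogonal two-dimensional representations of ${\rm Gal}(\bar\QQ/\QQ)$}, Israel J. Math. 92 (1995), 149--156.

\bibitem[Lo]{Lo} A. Logan, \emph{Rings of Hilbert modular forms, computations on Hilbert modular surfaces, and the Oda-Hamahata conjecture}, arXiv:2411.08269.

\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 1179--1252.

\bibitem[Sc]{Sc} M. Sch\"utt, \emph{CM newforms with rational coefficients}, Ramanujan J. 19 (2009), 187--205.

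\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Math. 288, Springer, 2021.

\end{thebibliography}

\end{document}
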